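\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Nonlocal operators of variable order]{Boundary regularity and Dirichlet heat kernel estimates for nonlocal operators of variable order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exterior Dirichlet problem for symmetric nonlocal operators with kernel $a(x,y)|x-y|^{-N-2s(x,y)}$ in a bounded $C^{1,\mathrm{Dini}}$ open set $\Om\subset\R^N$. The coefficient $a$ is Dini continuous and the order $s$ is log-Dini continuous, with no restriction on its oscillation. With $d(x)=\dist(x,\Om^c)$, we prove that $u/d^{s(x,x)}$ is continuous up to the boundary when the right hand side is bounded. We also prove a Hopf lemma and sharp two-sided estimates for the Dirichlet heat kernel and the Green function. The log-Dini condition is optimal: for every concave modulus which violates it, both the upper and the lower estimates can fail. The proof combines an $L^2$ blow-up argument with barriers constructed by energy estimates.
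\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, let $\Om\subset\R^N$ be a bounded open set and put $d(x):=\dist(x,\Om^c)$. This paper describes the behaviour near $\partial\Om$ of the solutions to
\begin{equation}\label{eq:main}
Lu=f\quad\text{in }\Om\qquad\text{and}\qquad u=0\quad\text{in }\Om^c,
\end{equation}
and of the associated heat kernel, for an operator whose order changes from point to point. Formally,
\[
Lu(x)=PV\int_{\R^N}(u(x)-u(y))K(x,y)\,dy,\qquad K(x,y)=\frac{a(x,y)}{|x-y|^{N+2s(x,y)}}.
\]
The functions $a$ and $s$ are measurable and symmetric, with $\Lambda^{-1}\le a\le\Lambda$ and $0<s_0\le s\le s_1<1$. We write $s(x):=s(x,x)$ and $a(x):=a(x,x)$.

For constant order the boundary theory is well developed. For the fractional Laplacian in $C^{1,1}$ sets, the Green function was estimated in \cite{Kul,CS}, the Dirichlet heat kernel in \cite{CKS,BGR}, and the quotient $u/d^s$ in \cite{RS1}. See \cite{Grubb,RS2,Grube,GR} for more general operators and domains. Symmetric kernels with $x$-dependent coefficients were considered in \cite{GKK,Fall}. Kim and Weidner \cite{KW} then proved $C^s$ regularity, the Hopf lemma and two-sided Green function bounds for H\"older continuous kernels comparable to $|x-y|^{-N-2s}$ in $C^{1,\alpha}$ domains. Some of these works, and \cite{KKLL}, allow the order to vary with the \emph{length} of the jump. They do not allow it to vary with the position.

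Operators whose order depends on the position go back to Bass \cite{Bass}. Interior regularity was studied in \cite{BK,BBCK,Ok,CK}, and the last two papers cover our kernels when $s$ is log-H\"older continuous. Whole-space heat kernel bounds for operators in non-divergence form were obtained in \cite{CCW}, and symmetric forms with a space-dependent scaling are treated in \cite{GHH}. To our knowledge, the boundary decay rate, the Hopf lemma and sharp bounds for the Green function or the Dirichlet heat kernel have not been established for variable order, even for smooth $s$ in a ball.

Two features keep the constant order arguments from applying. First, $K$ is in general not comparable with its frozen version on any ball, however small. A solution therefore has no a priori reason to belong to the energy space of the frozen operator. Second, under weak continuity assumptions $L$ cannot be evaluated pointwise on explicit barriers.

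We now list our hypotheses. Let $\om:[0,\infty)\to[0,\infty)$ be bounded and nondecreasing, with $\int_0^1\om(r)\,dr/r<\infty$. We assume that
\begin{equation}\label{eq:H}
|a(x,y)-a(z)|\le\om(\rho),\qquad|s(x,y)-s(z)|\le\frac{\om(\rho)}{\log(e/\rho)}\qquad\text{if }|x-z|,|y-z|\le\rho\le1.
\end{equation}
The second condition holds, for a suitable $\om$, whenever $s$ has a modulus of continuity $\om_s$ which is \emph{log-Dini}:
\begin{equation}\label{eq:logDini}
\int_0^1\om_s(r)\,|\log r|\,\frac{dr}r<\infty.
\end{equation}
Indeed, $\sup_{t\le\rho}\om_s(2t)\log(e/t)\le\om_s(2\rho)\log(e/\rho)+\int_0^\rho\om_s(2t)\,dt/t$, and the right hand side is integrable against $d\rho/\rho$. In particular, all H\"older continuous $a$ and $s$ are allowed.

We also assume that $\Om$ is of class $C^{1,\om}$. This means that there is $r_0>0$ such that, in suitable orthonormal coordinates centered at any given $z\in\partial\Om$,
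\begin{equation}\label{eq:dom}
\Om\cap B_{r_0}=\{x_N>\Gamma(x')\}\cap B_{r_0},\qquad\Gamma\in C^1,\quad\Gamma(0)=0,\quad|\nabla\Gamma(x')|\le\om(|x'|).
\end{equation}
The set $\Om$ need not be connected. We call $N,s_0,s_1,\Lambda,\om,\Om$ the \emph{data}. Weak solutions are defined in Section \ref{s:prelim}.

\begin{theorem}\label{th:reg}
Assume \eqref{eq:H} and \eqref{eq:dom}. Let $f\in L^\infty(\Om)$ and let $u$ be the weak solution to \eqref{eq:main}.
\begin{enumerate}
\item[(i)] The function $v(x):=u(x)/d(x)^{s(x)}$ extends continuously to $\overline\Om$, and
\[
|v(x)|\le C\|f\|_{L^\infty},\qquad|v(x)-v(x')|\le C\|f\|_{L^\infty}\,\vartheta\big(|x-x'|^{1/2}\big).
\]
If $\om(r)\le Cr^\alpha$ for some $\alpha>0$, then $v$ is H\"older continuous on $\overline\Om$.
\item[(ii)] If $f\ge0$, then $v\ge c\int_\Om f(y)\,d(y)^{s(y)}dy$ on $\overline\Om$.
\end{enumerate}
The constants $C,c>0$ and the modulus of continuity $\vartheta$ depend only on the data.
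\end{theorem}

Let $p(t,x,y)$ be the heat kernel of $L$ in $\Om$ with zero exterior condition, and let $\lambda_1$ be the first eigenvalue. Our main result is the following.

\begin{theorem}\label{th:heat}
Assume \eqref{eq:H} and \eqref{eq:dom}, and let $T>0$. For $x,y\in\Om$ and $0<t\le T$,
\[
p(t,x,y)\asymp\Big(1\wedge\frac{d(x)^{s(x)}}{\sqrt t}\Big)\Big(1\wedge\frac{d(y)^{s(y)}}{\sqrt t}\Big)\Big(t^{-\frac N{2s(x)}}\wedge\frac t{|x-y|^{N+2s(x)}}\Big).
\]
For $t\ge T$ we have $p(t,x,y)\asymp e^{-\lambda_1t}d(x)^{s(x)}d(y)^{s(y)}$. The comparison constants depend only on the data and on $T$.
\end{theorem}

\begin{corollary}\label{cor:green}
Under the same assumptions, the Green function $G=\int_0^\infty p\,dt$ satisfies, for $x\ne y$ in $\Om$,
\[
G(x,y)\asymp|x-y|^{2s(x)-N}\Big(1\wedge\frac{d(x)}{|x-y|}\Big)^{s(x)}\Big(1\wedge\frac{d(y)}{|x-y|}\Big)^{s(y)}.
\]
\end{corollary}

The logarithm in \eqref{eq:logDini} cannot be removed, or even weakened.

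\begin{theorem}\label{th:sharp}
Let $\om_s$ be an increasing concave modulus of continuity for which \eqref{eq:logDini} fails. Let $\s\in(0,1)$, $\Om=B_{1/4}$ and $a\equiv1$. There exist symmetric orders $s^\pm$, with modulus of continuity $\om_s$ and equal to $\s$ on $\Om\times\Om$, such that the corresponding solutions $u^\pm$ to \eqref{eq:main} with $f=1$ satisfy
\[
\inf_\Om u^+/d^\s=0\qquad\text{and}\qquad\sup_\Om u^-/d^\s=\infty.
\]
In particular, the lower bound of Corollary \ref{cor:green} fails for $s^+$ and the upper bound fails for $s^-$.
\end{theorem}

This applies to $\om_s(r)\asymp|\log r|^{-2}$. So the order may be both Dini and log-H\"older continuous while the boundary estimates fail. We do not optimize the H\"older exponent in Theorem \ref{th:reg}, and we do not treat the nonsymmetric operators of \cite{Bass,CCW}.

The main step of the proof is the expansion
\[
\Big(r^{-N}\int_{B_r(z)}|u-Q(z)d^{s(z)}|^2\Big)^{1/2}\le Cr^{s(z)}\om_*(r),\qquad z\in\partial\Om,
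\]
where $\om_*(0+)=0$. We obtain it by the blow-up method of Serra and Ros-Oton \cite{Serra,RS2}, in the $L^2$ form of Fall \cite{Fall}. In that form one subtracts an $L^2$ projection, obtains compactness from a Caccioppoli inequality, and concludes by a Liouville theorem.

The additional point here is the treatment of the mismatch of orders. We keep the solution in its own energy space and let the kernel error act only on the profile $(x_N)_+^{s(z)}$, which has more Sobolev regularity than its energy requires. The resulting error is linear in $\om$ (Lemma \ref{lem:consist}), hence summable over dyadic scales. The same estimate produces the barriers. The boundary factors in Theorem \ref{th:heat} then come from the \emph{elliptic} estimate, applied to a time average of the semigroup. The remaining steps adapt known techniques: parabolic comparison as in \cite{GHL}, and the one-jump lower bound of \cite{CKS,BGR}.

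Section \ref{s:prelim} contains notations and elementary estimates. The blow-up argument is in Section \ref{s:growth}, and its pointwise consequences are in Section \ref{s:reg}. Section \ref{s:heat} deals with the heat kernel. The main results are proved in Section \ref{s:proofs}. The Liouville theorem and a comparison principle are placed in an appendix.

\section{Notations and preliminary results}\label{s:prelim}

Until the proof of Theorem \ref{th:sharp}, we assume \eqref{eq:H} and \eqref{eq:dom}. The constants $C,c$ and those implicit in $\asymp$ depend only on the data, and further dependence is shown by a subscript. We put
\[
\Om_1:=\{\dist(\cdot,\Om)<1\},\qquad D:=\operatorname{diam}\Om+2,\qquad\hat u(x,y):=u(x)-u(y).
\]

\begin{lemma}\label{lem:K}
Let $0<\rho\le4D$ and $A\ge1$.
\begin{enumerate}
\item[(i)] If $|x-y|\le A\rho$, then $\rho^{s(x)}\asymp_A\rho^{s(y)}$. The quotient tends to $1$ as $\rho\to0$, uniformly in such $x,y$.
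\item[(ii)] If $|x-y|\le4D$, then $K(x,y)\asymp|x-y|^{-N-2s(x)}$.
\item[(iii)] $\int_{\R^N}\min(1,|x-y|^2/\rho^2)K(x,y)\,dy\le C\rho^{-2s(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rho\le A^{-2}$ and $|x-y|\le A\rho$, then $|x-y|\le\sqrt\rho$, and \eqref{eq:H} gives $|s(x)-s(y)||\log\rho|\le2\om(\sqrt\rho)$. For $\rho>A^{-2}$, (i) is trivial. Statement (ii) follows from \eqref{eq:H} with $z=x$. Finally, (iii) follows from (ii) and the bound $K\le\Lambda|x-y|^{-N-2s_0}$ for $|x-y|\ge1$.
\end{proof}

For a bounded open set $U$, let
\[
\cE(u,v):=\frac12\iint_{\R^{2N}}\hat u\,\hat v\,K,\qquad H(U):=\{u\in L^2(\R^N):\ u=0\text{ a.e. in }U^c,\ \cE(u,u)<\infty\}.
\]
We say that $Lu=f$ in $U$ if $\cE(u,\psi)=\int f\psi$ for all $\psi\in H(U)$. A weak solution to \eqref{eq:main} is a function $u\in H(\Om)$ with $Lu=f$ in $\Om$. The weak maximum principle follows by testing with positive parts. By Lemma \ref{lem:K}(iii), $H(U)$ is stable under multiplication by bounded Lipschitz functions.

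The Dirichlet form $(\cE,H(U))$ generates a sub-Markovian semigroup $P^U_t$, and $P^U_tf\le P^{U'}_tf$ if $U\subset U'$ and $f\ge0$. We write $P_t:=P^\Om_t$. The torsion function $\cT_U:=\int_0^\infty P^U_t1\,dt\in H(U)$ solves $L\cT_U=1$ in $U$.

\begin{lemma}\label{lem:ultra}
If $U\subset B_\rho(z)$ and $\rho\le D$, then $P^U_t$ has a kernel $p_U$, and
\[
p_U(t,x,y)\le C\rho^{-N}\big(\rho^{2s(z)}/t\big)^{N/(2s_0)},\qquad\cT_U\le C\rho^{2s(z)}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:K}, $K(x,y)\ge c\rho^{2s_0-2s(z)}|x-y|^{-N-2s_0}$ for $x,y\in B_{2\rho}(z)$. The fractional Sobolev inequality then gives
\[
\|u\|^2_{L^{2N/(N-2s_0)}}\le C\rho^{2s(z)-2s_0}\cE(u,u)\qquad\text{for }u\in H(U).
\]
This implies the kernel bound, see \cite[Theorem 2.4.2]{Dav}. For the bound on $\cT_U$, use $P^U_t1\le1$ for $t\le\rho^{2s(z)}$, and the kernel bound together with $N>2s_0$ for larger $t$.
\end{proof}

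We fix $\beta:=s_0/2$ and $\eta:=\min(s_0,1-s_1)/8$. For $0<r\le1$ we define
\[
\tom(r):=r^\beta\Big(1+\int_r^2\om(t)t^{-1-\beta}dt\Big),\qquad\om_*(r):=\int_0^r\tom(t)\frac{dt}t,
\]
and we extend both functions as constants for $r\ge1$. By Fubini's theorem $\om_*$ is finite, so $\om_*(0+)=0$. Since $\tom(r)/r^\beta$ is nonincreasing, we have for $A\ge1\ge r$
\begin{equation}\label{eq:mod}
\begin{gathered}
\tom(Ar)\le A^\beta\tom(r),\qquad\om_*(Ar)\le A^\beta\om_*(r),\\
r^\beta+\om(r)\le C\tom(r),\qquad\sum_{j\ge0}\tom(2^{-j}r)\le C\om_*(r).
\end{gathered}
\end{equation}
Finally, we put
\[
\vartheta(r):=\inf_{0<\theta\le1/2}\big(\theta^{-N/2}\om_*(r)+\om_*(\theta)\big).
\]
This function is nondecreasing and bounded, and it satisfies $\vartheta(0+)=0$, $\vartheta\ge\om_*$ and $\vartheta(Ar)\le A^\beta\vartheta(r)$. If $\om$ is bounded by a multiple of a positive power of $r$, then so is $\vartheta$.

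\section{Interior and boundary growth estimates}\label{s:growth}

In this section $\s\in[s_0,s_1]$ and $\mu(x,y):=|x-y|^{-N-2\s}$. We treat together the two cases
\[
(\cH,\gamma,\vp)=(\R^N,0,1)\qquad\text{and}\qquad(\cH,\gamma,\vp)=\big(\R^N_+,\s,(x_N)_+^\s\big).
\]
In both, $\vp$ is homogeneous of degree $\gamma$ and $(-\Delta)^\s\vp=0$ in $\cH$. We write $\|u\|_r^2:=|B_r|^{-1}\int_{B_r}u^2$. Constants may also depend on a fixed number $C_0$, but not on $\s$.

Let $k$ be a symmetric kernel on $B_1\times B_1$ such that
\begin{equation}\label{eq:k}
\Big|\log\frac{k(x,y)}{\mu(x,y)}\Big|\le\e(\rho)\log\frac{4\rho}{|x-y|},\qquad\rho=\max(|x|,|y|),
\end{equation}
where $\e$ is nondecreasing and $\e\le\min(\eta,C_0\om)$. For $0<r\le1$, we put
\[
k_r(x,y):=r^{N+2\s}k(rx,ry),\qquad\cE^r(u,v):=\frac12\iint_{B_{1/r}\times B_{1/r}}\hat u\,\hat v\,k_r,
\]
and $\|u\|_{\cE^r}^2:=\cE^r(u,u)+\|u\|^2_{L^2(B_{1/r})}$.

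With $\ell=\log(k_r/\mu)$ we have $(k_r-\mu)^2/k_r=4\mu\sinh^2(\ell/2)\le\mu\ell^2e^{|\ell|}$. Hence \eqref{eq:k} gives, for $x,y\in B_\rho$ and $1\le\rho\le1/r$,
\begin{equation}\label{eq:near}
c_\rho|x-y|^\eta\mu\le k_r\le C_\rho|x-y|^{-\eta}\mu,\qquad\frac{(k_r-\mu)^2}{k_r}\le C_\rho\,\e(r\rho)^2|x-y|^{-2\eta}\mu.
\end{equation}
For $2|x|\le|y|<1/r$ it gives
\begin{equation}\label{eq:far}
|k_r-\mu|\le C\e(r|y|)|y|^{-N-2\s}.
\end{equation}
Distinguishing whether or not $|x-y|\ge|x_N|/2$, we find $|\hat\vp(x,y)|\le C|x-y|^{\s+2\eta}|x_N|^{-2\eta}$. Since $4\eta<1$, it follows that
\begin{equation}\label{eq:phi}
\iint_{B_\rho\times B_\rho}\hat\vp^2\,|x-y|^{-2\eta}\mu\le C_\rho.
\end{equation}
In particular, $\vp$ has finite $\cE^r$-energy.

\begin{lemma}\label{lem:consist}
Let $\rho\ge1$ and $r\le1/(2\rho)$. If $\psi$ vanishes outside $B_\rho\cap\cH$ and $\|\psi\|_{\cE^r}<\infty$, then
\[
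|\cE^r(\vp,\psi)|\le C_\rho\,\tom(r)\|\psi\|_{\cE^r}.
\]
\end{lemma}

\begin{proof}
Only the case $\cH=\R^N_+$ needs a proof. By \eqref{eq:near}, $\psi\in H^{\s-\eta/2}(\R^N)$. So $\psi$ is the limit in this space of functions in $C_c^\infty(B_{3\rho/2}\cap\cH)$. By \eqref{eq:phi}, the integral $\iint_{\R^{2N}}\hat\vp\hat\psi\mu$ converges absolutely and is continuous along this approximation. Hence it is zero, and we may subtract it from $2\cE^r(\vp,\psi)$.

By the Cauchy--Schwarz inequality, \eqref{eq:near} and \eqref{eq:phi}, the contribution of $B_{2\rho}\times B_{2\rho}$ to the difference is at most
\[
\Big(\iint\hat\vp^2\frac{(k_r-\mu)^2}{k_r}\Big)^{1/2}\Big(\iint\hat\psi^2k_r\Big)^{1/2}\le C_\rho\,\e(2\rho r)\|\psi\|_{\cE^r}.
\]
By \eqref{eq:far}, the rest is at most
\[
C\|\psi\|_{L^1}\Big(\int_{2\rho<|y|<1/r}\e(r|y|)|y|^{-N-\s}dy+\int_{|y|>1/r}|y|^{-N-\s}dy\Big).
\]
We conclude by using $\e(rA)\le CA^\beta\tom(r)$ for $A\ge1$, and $r^\s\le\tom(r)$.
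\end{proof}

Now let $0\le V\le C_0$ and $|f|\le F$ on $B_{1/2}\cap\cH$. We consider functions $u$ with $\|u\|_{\cE^1}<\infty$ which vanish on $B_1\setminus\cH$ and satisfy
\begin{equation}\label{eq:model}
\cE^1(u,\psi)+\int Vu\psi=\int f\psi
\end{equation}
for every $\psi$ with $\|\psi\|_{\cE^1}<\infty$ that vanishes outside $B_{1/2}\cap\cH$.

\begin{proposition}\label{prop:growth}
For every such $u$ there is $q\in\R$ such that $|q|\le C(\|u\|_1+F)$ and
\[
\|u-q\vp\|_r\le Cr^\gamma\om_*(r)(\|u\|_1+F)\qquad\text{for all }r\in(0,1].
\]
\end{proposition}

\begin{proof}
Let $q(r)\vp$ be the $L^2(B_r)$-projection of $u$ on $\R\vp$, and put $E(r):=r^{-\gamma}\|u-q(r)\vp\|_r$. Both $q(r)$ and $E(r)$ are continuous in $r$. Projecting $u-q(r)\vp$ in $L^2(B_{r'})$, we get
\begin{equation}\label{eq:incr}
|q(r')-q(r)|\le CE(r)\qquad\text{for }r/2\le r'\le r.
\end{equation}

\noindent\textbf{Step 1.} We claim that, with $C$ independent of $r_*\in(0,1)$,
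\begin{equation}\label{eq:claim}
E(r)\le C\tom(r)M_*\quad\text{for }r\in[r_*,1],\qquad\text{where }M_*:=\|u\|_1+F+\max_{[r_*,1]}|q|.
\end{equation}
Suppose not. Then there is a sequence of problems of the above type, all with the same $\cH$, in which the maximum of $E/\tom$ over $[r_*,1]$ exceeds $nM_*$. Let $r_n$ be a maximum point. All objects now depend on $n$, and we mostly omit this index. Since $E(r)\le r^{-\gamma-N/2}\|u\|_1$ and $\tom(r)\ge r^\beta$, we have $r_n\to0$. Define
\[
v_n(x):=\frac{(u-q(r_n)\vp)(r_nx)}{r_n^\gamma E(r_n)},\qquad x\in B_{1/r_n}.
\]
By maximality and \eqref{eq:mod}, $E(Rr_n)\le R^\beta E(r_n)$ for $1\le R\le1/r_n$. Summing \eqref{eq:incr} over dyadic scales gives $|q(Rr_n)-q(r_n)|\le CR^\beta E(r_n)$. Therefore
\begin{equation}\label{eq:vn}
\|v_n\|_1=1,\qquad\int_{B_1}v_n\vp=0,\qquad\|v_n\|_R\le CR^{\gamma+\beta}\quad\text{for }1\le R\le1/r_n.
\end{equation}
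As $\gamma+\beta-2\s\le-\beta$, this implies
\begin{equation}\label{eq:tail}
\int_{R<|y|<1/r_n}|v_n(y)||y|^{-N-2\s}dy\le CR^{-\beta}\qquad\text{for }R\ge1.
\end{equation}

Fix $\rho\ge2$, let $n$ be large and write $r=r_n$. For $\psi$ as in Lemma \ref{lem:consist}, rescaling \eqref{eq:model} gives
\begin{multline*}
\cE^r(v_n,\psi)=-r^{2\s}\int V(r\cdot)v_n\psi\\
+\frac1{E(r)}\Big(r^{2\s-\gamma}\int f(r\cdot)\psi-q(r)r^{2\s}\int V(r\cdot)\vp\psi-q(r)\cE^r(\vp,\psi)\Big).
\end{multline*}
We have $r^{2\s-\gamma}\le\tom(r)$ and $\tom(r)M_*/E(r)\le1/n$. Hence Lemma \ref{lem:consist} yields
\begin{equation}\label{eq:small}
|\cE^r(v_n,\psi)|\le C_\rho\big(r_n^{2s_0}+1/n\big)\|\psi\|_{\cE^r}.
\end{equation}

Take $\zeta\in C_c^\infty(B_\rho)$ with $\zeta=1$ on $B_{\rho/2}$. We use the identity
\[
\cE^r(\zeta v_n,\zeta v_n)=\cE^r(v_n,\zeta^2v_n)+\frac12\iint v_n(x)v_n(y)\hat\zeta^2k_r.
\]
The last term is bounded by $C_\rho$. This follows from \eqref{eq:near} and \eqref{eq:vn} on $B_{2\rho}\times B_{2\rho}$, and from \eqref{eq:far} and \eqref{eq:tail} elsewhere. Also $\|\zeta^2v_n\|_{\cE^r}\le C_\rho\|\zeta v_n\|_{\cE^r}<\infty$. So \eqref{eq:small} gives $\|\zeta v_n\|_{\cE^r}\le C_\rho$, and by \eqref{eq:near} the sequence $v_n$ is bounded in $H^{s_0/2}_{loc}(\R^N)$.

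Along a subsequence, $\s_n\to\s$ and $v_n\to v$ in $L^2_{loc}$ and almost everywhere. From now on $\mu,\gamma,\vp$ refer to the limit exponent. Since $\e\le C_0\om$, \eqref{eq:k} shows that $k_{r_n}\to\mu$ pointwise off the diagonal. By Fatou's lemma, $v\in H^\s_{loc}(\R^N)$.

Let $\psi\in C_c^\infty(\cH)$ and let $R$ be large. In $L^2(B_R\times B_R)$, the functions $\hat v_nk_{r_n}^{1/2}$ are bounded and converge almost everywhere, hence weakly. The functions $\hat\psi k_{r_n}^{1/2}$ converge strongly, by \eqref{eq:near} and dominated convergence. The rest of $\cE^{r_n}(v_n,\psi)$ is $O(R^{-\beta})$, by \eqref{eq:far} and \eqref{eq:tail}. Thus \eqref{eq:small} passes to the limit, and $(-\Delta)^\s v=0$ in $\cH$.

Moreover, $v$ vanishes outside $\cH$ and satisfies \eqref{eq:vn} for all $R\ge1$. Since $\gamma+\beta<2\s$ and $\beta<1$, Lemma \ref{lem:Liou} shows that $v\in\R\vp$. This contradicts the first two relations in \eqref{eq:vn}, and \eqref{eq:claim} is proved.

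\noindent\textbf{Step 2.} By \eqref{eq:incr}, \eqref{eq:claim} and \eqref{eq:mod},
\begin{equation}\label{eq:Cauchy}
|q(r')-q(r)|\le C_1\om_*(r)M_*\qquad\text{for }r_*\le r'\le r\le1.
\end{equation}
Fix $r_1$ with $C_1\om_*(r_1)\le1/2$. Since $|q(r)|\le C\|u\|_1$ for $r\ge r_1$, we get $M_*\le C(\|u\|_1+F)+M_*/2$. So $M_*\le C(\|u\|_1+F)$ for every $r_*$. By \eqref{eq:Cauchy}, the limit $q:=q(0+)$ exists. The conclusion follows from \eqref{eq:claim} and \eqref{eq:Cauchy}.
\end{proof}

\section{Regularity estimates up to the boundary}\label{s:reg}

For $u\in H(\Om_1)$, $z\in\Om_1$ and $R\le D$, we put
\[
\cN(u;z,R):=\Big(R^{-N}\int_{B_R(z)}u^2\Big)^{1/2}+R^{2s(z)}\int_{|y-z|>R}\frac{|u(y)|}{|y-z|^{N+2s(z)}}\,dy.
\]
By Lemma \ref{lem:K}(i), $\cN(u;z',R')\le C_A\,\cN(u;z,R)$ whenever $B_{R'}(z')\subset B_R(z)$ and $R\le AR'$.

\subsection{Reduction to the model problem}\label{ss:red}
Let $R_0\le\min(1/4,r_0/4)$ be a small constant, with $\om(2R_0)\le1/10$. Let $R\le R_0$ and $\s=s(z)$. In the interior case $\cH=\R^N$ we put $\Phi(x):=z+Rx$. In the boundary case $\cH=\R^N_+$, $z\in\partial\Om$, we use the coordinates of \eqref{eq:dom} and put
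\[
\Phi(x):=z+\big(Rx',\,Rx_N+\Gamma(Rx')\big).
\]
In both cases $\Phi$ has Jacobian $R^N$, and $|\Phi(x)-\Phi(y)-R(x-y)|\le\om(R\rho)R|x-y|$ for $|x|,|y|\le\rho\le1$.

In the boundary case, let $X=\Phi(x)\in B_{R/2}(z)$. Any nearest boundary point to $X$ lies within distance $2|X-z|$ of $z$, where the slope of $\Gamma$ is at most $\om(2|X-z|)$. Therefore
\begin{equation}\label{eq:dist}
\big(1-\om(2|X-z|)\big)R(x_N)_+\le d(X)\le R(x_N)_+.
\end{equation}

Suppose that $u\in H(\Om_1)$ vanishes on $\Phi(B_1\setminus\cH)$ and that $Lu=f$ in $\Phi(B_{1/2}\cap\cH)$. Split the integral defining $\cE$ into $\Phi(B_1)\times\Phi(B_1)$ and its complement. Then $u\circ\Phi$ solves \eqref{eq:model}, with
\[
k(x,y)=\frac{R^{N+2\s}}{a(z)}K(\Phi(x),\Phi(y)),\qquad V(x)=\frac{R^{2\s}}{a(z)}\int_{\Phi(B_1)^c}K(\Phi(x),y)\,dy
\]
and right hand side
\[
\frac{R^{2\s}}{a(z)}\Big(f(\Phi(x))+\int_{\Phi(B_1)^c}u(y)K(\Phi(x),y)\,dy\Big).
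\]
By Lemma \ref{lem:K}, $V\le C_0$ on $B_{1/2}$, and we may take $F=C\big(\cN(u;z,R)+R^{2\s}\|f\|_{L^\infty}\big)$.

It remains to check \eqref{eq:k}. The points $X=\Phi(x)$ and $Y=\Phi(y)$ lie within distance $2R\rho$ of $z$, where $\rho=\max(|x|,|y|)$. We have
\[
\log\frac k\mu=\log\frac{a(X,Y)}{a(z)}-(N+2\s)\log\frac{|X-Y|}{R|x-y|}-2\big(s(X,Y)-\s\big)\log|X-Y|
\]
and $\big|\log|X-Y|\big|\le\log\frac1{2R\rho}+\log\frac{4\rho}{|x-y|}$. So \eqref{eq:H} gives \eqref{eq:k} with
\begin{equation}\label{eq:eps}
\e(\rho)=C\om(2R\rho).
\end{equation}
We fix $R_0$ so small that $\e\le\eta$.

\subsection{Pointwise estimates}

\begin{proposition}\label{prop:int}
Let $u\in H(\Om_1)$ satisfy $Lu=f$ in $B_R(z)\subset\Om_1$, and put $M:=\cN(u;z,R)+R^{2s(z)}\|f\|_{L^\infty(B_R(z))}$. Then $u$ is continuous in $B_R(z)$, and
\[
|u(z)|\le CM,\qquad|u(x)-u(z)|\le CM\om_*(|x-z|/R)\quad\text{for }|x-z|\le R/2.
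\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:growth} at each point $x\in\overline{B_{R/2}(z)}$, with radius $R'=\min(R/2,R_0)$. We obtain numbers $q(x)$ with $|q(x)|\le CM$ and
\[
\Big(\rho^{-N}\int_{B_\rho(x)}|u-q(x)|^2\Big)^{1/2}\le CM\om_*(\rho/R)\qquad\text{for }\rho\le R'.
\]
Thus $q=u$ at Lebesgue points. Comparing these bounds on $B_{|x-x'|}(x)\subset B_{2|x-x'|}(x')$, we get $|q(x)-q(x')|\le CM\om_*(|x-x'|/R)$. The same argument applies on every smaller ball.
\end{proof}

\begin{proposition}\label{prop:bdr}
Let $z\in\partial\Om$, $\s=s(z)$ and $R\le R_0$. Let $u\in H(\Om)$ satisfy $Lu=f$ in $\Om\cap B_R(z)$, and put $M:=\cN(u;z,R)+R^{2\s}\|f\|_{L^\infty(\Om\cap B_R(z))}$. Then there is $Q\in\R$ such that $|Q|\le CMR^{-\s}$ and
\begin{equation}\label{eq:exp}
\Big(\rho^{-N}\int_{B_\rho(z)}|u-Qd^\s|^2\Big)^{1/2}\le CM(\rho/R)^\s\om_*(\rho/R)\qquad\text{for }\rho\le R.
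\end{equation}
Moreover, if $x\in\Om$ and $\delta:=d(x)=|x-z|\le R/2$, then
\begin{equation}\label{eq:pw}
\cN(u;x,\delta)\le CM(\delta/R)^\s\qquad\text{and}\qquad\big|\delta^{-\s}u(x)-Q\big|\le CMR^{-\s}\vartheta(\delta/R).
\end{equation}
\end{proposition}

\begin{proof}
For $\rho\le R/8$, estimate \eqref{eq:exp} follows from Proposition \ref{prop:growth} and \eqref{eq:dist}, with $\Phi$ taken at radius $R/2$. For larger $\rho$ it is trivial.

In particular, the $L^2$ average of $u$ on $B_\rho(z)$ is at most $CM(\rho/R)^\s$. Lemma \ref{lem:K}(i) allows us to replace $s(x)$ by $\s$ in $\cN(u;x,\delta)$. Summing over dyadic annuli, we find
\[
\cN(u;x,\delta)\le CM\sum_{j\ge0}2^{-2\s j}(2^j\delta/R)^\s+CM(\delta/R)^{2\s}\le CM(\delta/R)^\s.
\]
Now let $\theta\le1/2$. By Proposition \ref{prop:int} on $B_\delta(x)$, the oscillation of $u-Qd^\s$ on $B_{\theta\delta}(x)$ is at most $CM(\delta/R)^\s\om_*(\theta)$. By \eqref{eq:exp} with $\rho=2\delta$, the average of $|u-Qd^\s|$ on this ball is at most $CM(\delta/R)^\s\theta^{-N/2}\om_*(\delta/R)$. Taking the infimum over $\theta$ completes the proof.
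\end{proof}

\begin{corollary}\label{cor:loc}
Let $x\in\Om$ and $R\le D$. If $u\in H(\Om)$ satisfies $Lu=f$ in $\Om\cap B_R(x)$, then
\[
|u(x)|\le C\Big(1\wedge\frac{d(x)}R\Big)^{s(x)}\Big(\cN(u;x,R)+R^{2s(x)}\|f\|_{L^\infty(\Om\cap B_R(x))}\Big).
\]
\end{corollary}

\begin{proof}
Let $R'=\min(R/2,R_0)$. If $d(x)>R'/2$, use Proposition \ref{prop:int} on $B_{R'/2}(x)$. Otherwise use \eqref{eq:pw} on $B_{R'}(z)$, where $z$ is a nearest boundary point, together with Lemma \ref{lem:K}(i).
\end{proof}

\subsection{Barriers}

\begin{lemma}\label{lem:bar}
\begin{enumerate}
\item[(i)] For each $\delta\in(0,1)$ there is $\rho_\delta\in(0,1)$ with the following property. For all $z\in\Om$ and $\rho\le\rho_\delta$, there is $w\in H(B_\rho(z))$ such that
\[
|Lw|\le C\rho^{-2s(z)}\ \text{ in }B_\rho(z),\qquad w(z)\ge1-\delta,\qquad w\le1+\delta\ \text{ in }\R^N.
\]
The constant $C$ does not depend on $\delta$.
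\item[(ii)] There is $R_1\in(0,R_0]$ such that, for all $x\in\Om$ and $R\le R_1$,
\[
\cT_{\Om\cap B_R(x)}(x)\ge cR^{2s(x)}\big(1\wedge d(x)/R\big)^{s(x)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notations of Section \ref{ss:red}, in either case. Fix $\zeta\in C_c^\infty(B_{1/4})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/8}$. Put $\chi:=\zeta\vp$ and
\[
g(x):=PV\int_{B_1}\hat\chi(x,y)\mu(x,y)\,dy+V(x)\chi(x),\qquad x\in B_{1/2}\cap\cH.
\]
Then $g\le0$ outside $B_{1/4}$. Moreover $|g|\le C$, by the product rule, the equation $(-\Delta)^\s\vp=0$ in $\cH$ and the bound $|\hat\zeta\hat\vp|\le C\min(1,|x-y|)|x-y|^\s$. The function $\chi$ also satisfies \eqref{eq:phi}. As in Lemma \ref{lem:consist}, approximation in $H^{\s-\eta/2}$ shows that
\[
\frac12\iint_{B_1\times B_1}\hat\chi\hat\psi\mu+\int V\chi\psi=\int g\psi
\]
for all test functions $\psi$ in \eqref{eq:model}.

Let $U:=\Phi(B_{1/2}\cap\cH)$, and let $w\in H(U)$ solve $Lw=a(z)R^{-2\s}g\circ\Phi^{-1}$ in $U$. Then $w\circ\Phi$ solves \eqref{eq:model} with right hand side $g$. Take $\psi=w\circ\Phi-\chi$. By \eqref{eq:near}, \eqref{eq:phi} and \eqref{eq:eps},
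\[
\cE^1(\psi,\psi)+\int V\psi^2=\frac12\iint_{B_1\times B_1}\hat\chi\hat\psi(\mu-k)\le C\om(2R)\,\cE^1(\psi,\psi)^{1/2}.
\]
Since $k\ge c$ and $\psi=0$ on $B_1\setminus B_{1/2}$, we deduce
\begin{equation}\label{eq:close}
\|w\circ\Phi-\chi\|_1\le C\om(2R).
\end{equation}

(i) Consider the interior case with $R=2\rho$. By Proposition \ref{prop:int}, $w\circ\Phi$ has the modulus of continuity $C\om_*$ on $B_{1/3}$. So \eqref{eq:close} gives $|w\circ\Phi-\chi|\le\delta$ on $B_{1/3}$ if $\rho$ is small. In particular $w(z)\ge1-\delta$. The function $(w-1-\delta)_+\in H(U)$ is supported where $Lw\le0$. Testing the equation with it shows that it vanishes.

(ii) Consider the boundary case. Here $\Om\cap B_{R/4}(z)\subset U\subset\Om\cap B_R(z)$. Proposition \ref{prop:bdr} applies to $w$ at radius $R/4$, with $M\le C$. Compare \eqref{eq:exp} with \eqref{eq:close} and \eqref{eq:dist} on $B_{\theta R}(z)$, for $\theta\le1/10$. This gives
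\[
|QR^\s-1|\le C\om_*(\theta)+C\theta^{-\s-N/2}\om(2R).
\]
We choose $\theta$ and then $R_1\le\rho_{1/2}$ so that the right hand side is at most $1/4$ for $R\le R_1$. By \eqref{eq:pw}, there is a constant $\theta_1\in(0,1)$ such that
\[
w(x)\ge\tfrac12(d(x)/R)^\s\qquad\text{whenever }d(x)=|x-z|\le\theta_1R.
\]

Now let $x\in\Om$ and $R\le R_1$. If $d(x)\le\theta_1R/2$, take the function $w$ just constructed, at a nearest boundary point and with radius $R/2$. Otherwise take the function $w$ of (i), with $z=x$, $\delta=1/2$ and $\rho=\theta_1R/2$. In both cases the maximum principle gives $w\le CR^{-2s(x)}\cT_{\Om\cap B_R(x)}$, and (ii) follows.
\end{proof}

\section{Estimates for the heat kernel}\label{s:heat}

Let $U\subset\Om$ be open. By Lemma \ref{lem:ultra}, $P^U_t$ is a Hilbert--Schmidt operator, and its normalized eigenfunctions are bounded by a power of the eigenvalue. They are continuous in $U$ by Proposition \ref{prop:int}. The eigenfunction expansion then shows that $p_U$ is continuous on $(0,\infty)\times U\times U$. We use this to pass from almost everywhere to pointwise inequalities.

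For $0<t\le1$ and $x,y\in\Om$, we put
\[
r_x:=t^{\frac1{2s(x)}},\qquad h(t,x,y):=\frac t{(r_x+|x-y|)^{N+2s(x)}},\qquad\Psi(t,x):=\Big(1\wedge\frac{d(x)}{r_x}\Big)^{s(x)}.
\]
Note that $r_x\le\sqrt t$ and $\Psi(t,x)=1\wedge d(x)^{s(x)}t^{-1/2}$. Replacing $t$ by $t'\in[t/2,t]$ changes $h$ and $\Psi$ only by bounded factors.

\begin{lemma}\label{lem:h}
Let $0<\tau\le t\le1$ and $x,y,z\in\Om$.
\begin{enumerate}
\item[(i)] If $|x-y|\le A(r_x+r_y)$, then $r_x\asymp_Ar_y$, and $r_x/r_y\to1$ uniformly as $t\to0$.
\item[(ii)] $h(t,x,y)\asymp h(t,y,x)$ and $\int_\Om h(t,x,z)\,dz\le C$.
\item[(iii)] $h(t,z,y)\le Ch(t,x,y)$ if $|z-y|\ge|x-y|/2$ or if $|z-x|\le r_x$.
\item[(iv)] $\int_\Om h(\tau,x,z)h(t,z,y)\,dz\le Ch(t,x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $r_x\ge r_y$. By Lemma \ref{lem:K}(i), $r_x^{2s(y)}\asymp_Ar_x^{2s(x)}=t=r_y^{2s(y)}$, with quotient tending to $1$.

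(ii) If $|x-y|\le r_x+r_y$, both sides are comparable to $r_x^{-N}$ by (i). Otherwise both are comparable to $t|x-y|^{-N-2s(x)}$. The integral bound follows by scaling.

(iii) The first case follows from (ii). The second reduces to the first if $|x-y|\ge2r_x$. If $|x-y|<2r_x$, then $h(t,z,y)\le Cr_y^{-N}\le Ch(t,x,y)$ for every $z$.

(iv) If $|x-y|<2r_x$, use the last inequality and (ii). Otherwise, use (iii) where $|z-y|\ge|x-y|/2$. On the remaining set we have $|x-z|\ge|x-y|/2$, so that $h(\tau,x,z)\le Ch(t,x,y)$, and we integrate the other factor.
\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{lem:free}
There is $t_1\in(0,1]$ such that $p(t,x,y)\le Ch(t,x,y)$ for $t\le t_1$.
\end{lemma}

\begin{proof}
Fix $y\in\Om$ and put $\s=s(y)$. For small $\e<d(y)$, let $t_0:=\e^{2\s}<t_1$, $f:=|B_\e|^{-1}1_{B_\e(y)}$ and $v(t):=P_{t-t_0}f$. The quantity
\[
M:=\sup\big\{v(t,x)/h(t,y,x):\ t_0<t\le t_1,\ x\in\Om\big\}
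\]
is finite, because $v$ is bounded. We show that $M\le C+M/2$, with $C$ independent of $\e$ and $y$. Letting $\e\to0$ then proves the lemma.

Fix $t\in(t_0,t_1]$ and $x\in\Om$. Put $r:=t^{1/(2\s)}>\e$ and $R:=|x-y|$. Let $A\ge2$ be a large constant. We will use that
\begin{equation}\label{eq:apriori}
v(\tau,z)\le Mt|z-y|^{-N-2\s}\qquad\text{for }t_0<\tau\le t.
\end{equation}

\noindent\textbf{Case 1: $R>Ar$.} Let $\rho:=\min(R/4,\rho_\delta)$, and let $w$ be the barrier of Lemma \ref{lem:bar}(i) on $B_\rho(x)$, with $|Lw|\le C_2\rho^{-2s(x)}$. Put
\[
U:=\Om\cap B_\rho(x),\qquad S:=\Om\cap B_{R/2}(y),\qquad m:=Mt(R/2)^{-N-2\s}.
\]
Then $f=0$ in $U$, and $v\le m$ on $\Om\setminus S$ by \eqref{eq:apriori}. Also $J:=\sup_{U\times S}K\le CR^{-N-2\s}$. Lemma \ref{lem:comp} therefore applies with
\[
b(\tau):=m\big(1+\delta-w+C_2\rho^{-2s(x)}\tau\big)+J\tau.
\]
We have $m\le3^{N+2}Mh(t,y,x)$, $Jt\le Ch(t,y,x)$ and $t\rho^{-2s(x)}\le CA^{-2s_0}+t_1\rho_\delta^{-2}$. Evaluating $v\le b$ at $(t,x)$, we obtain
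\[
\frac{v(t,x)}{h(t,y,x)}\le C+CM\big(\delta+A^{-2s_0}+t_1\rho_\delta^{-2}\big).
\]
We choose $\delta$, then $A$ and $t_1$, so that the last term is at most $M/2$. We also require $2(1+A)\sqrt{t_1}\le D$.

\noindent\textbf{Case 2: $R\le Ar$.} Let $U:=\Om\cap B_{2(1+A)r}(y)$. By \eqref{eq:apriori}, on $\Om\setminus U$ we have
\[
v\le m:=Mt\big(2(1+A)r\big)^{-N-2\s}\le\tfrac14Mh(t,y,x).
\]
Lemma \ref{lem:comp}, with $S=\emptyset$ and $b(\tau)=m+P^U_{\tau-t_0}f$, gives $v(t,x)\le m+P^U_{t-t_0}f(x)$. The last term is at most $C_Ar^{-N}\le C_Ah(t,y,x)$. This follows from Lemma \ref{lem:ultra} if $t\ge2t_0$, and from $\|f\|_{L^\infty}=C\e^{-N}\le Cr^{-N}$ if $t<2t_0$.

The two cases give $M\le C+M/2$.
\end{proof}

\begin{proposition}\label{prop:up}
For $t\le t_1$ we have $p(t,x,y)\le C\Psi(t,x)\Psi(t,y)h(t,x,y)$.
\end{proposition}

\begin{proof}
Fix $t$ and $y$. Put $g:=h(t,\cdot,y)1_\Om$ and
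\[
w:=\frac1t\int_0^tP_\tau g\,d\tau\in H(\Om),\qquad\text{so that}\qquad Lw=\frac{g-P_tg}t\quad\text{in }\Om.
\]
By Lemmas \ref{lem:free} and \ref{lem:h}(iv), $P_\tau g\le Cg$ for $\tau\le t$. Hence $0\le w\le Cg$ and $|Lw|\le Cg/t$. By Lemma \ref{lem:h}(iii) and (iv),
\[
\cN(w;x,r_x)+t\|Lw\|_{L^\infty(\Om\cap B_{r_x}(x))}\le Ch(t,x,y).
\]
Corollary \ref{cor:loc} now gives $w(x)\le C\Psi(t,x)h(t,x,y)$.

For $\tau\le t/2$ we have $p(t,x,y)=P_\tau[p(t-\tau,\cdot,y)](x)\le CP_\tau g(x)$. Averaging in $\tau$, we get
\begin{equation}\label{eq:one}
p(t,x,y)\le Cw(x)\le C\Psi(t,x)h(t,x,y).
\end{equation}
Finally, write $p(t,x,y)=\int p(t/2,x,z)p(t/2,y,z)\,dz$. Apply \eqref{eq:one} to both factors and use Lemma \ref{lem:h}(ii) and (iv).
\end{proof}

\subsection{Lower bounds}

\begin{proposition}\label{prop:low}
There is $t_2\in(0,t_1]$ such that $p(t,x,y)\ge c\Psi(t,x)\Psi(t,y)h(t,x,y)$ for $t\le t_2$.
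\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\lambda\ge1$ and $U_x:=\Om\cap B_{\lambda r_x}(x)$, where $\lambda\sqrt t\le R_1$. By \eqref{eq:one}, $P^{U_x}_\tau1(x)\le C\Psi(\tau,x)\le C(t/\tau)^{1/2}\Psi(t,x)$ for $\tau\le t$. Using Lemmas \ref{lem:bar}(ii) and \ref{lem:ultra}, we find
\begin{align*}
c\lambda^{s_0}t\Psi(t,x)\le\cT_{U_x}(x)&=\int_0^tP^{U_x}_\tau1(x)\,d\tau+P^{U_x}_t\cT_{U_x}(x)\\
&\le Ct\Psi(t,x)+C\lambda^2t\,P^{U_x}_t1(x).
\end{align*}
We fix $\lambda$ large and conclude that
\begin{equation}\label{eq:surv}
P^{U_x}_t1(x)\ge c\Psi(t,x).
\end{equation}

\noindent\textbf{Step 2.} Suppose that $|x-y|\ge2\lambda(r_x+r_y)$. Then $\dist(U_x,U_y)\ge|x-y|/2$ and $K\asymp|x-y|^{-N-2s(x)}$ on $U_x\times U_y$. We have $H(U_x\cup U_y)=H(U_x)\oplus H(U_y)$, and $\cE(u,v)=-\iint u(x')v(y')K(x',y')\,dx'dy'$ for $u\in H(U_x)$ and $v\in H(U_y)$.

The operator on $U_x\cup U_y$ is therefore the direct sum of the operators on $U_x$ and $U_y$, minus a bounded integral operator with nonnegative kernel. By domain monotonicity and Duhamel's formula,
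\begin{align*}
p(t,x,y)&\ge\int_0^t\!\int_{U_x}\!\int_{U_y}p_{U_x}(\tau,x,x')K(x',y')p_{U_y}(t-\tau,y',y)\,dy'dx'd\tau\\
&\ge ct|x-y|^{-N-2s(x)}P^{U_x}_t1(x)\,P^{U_y}_t1(y).
\end{align*}
Here we used that $P^U_\tau1$ is nonincreasing in $\tau$. Together with \eqref{eq:surv}, this is the desired bound.

\noindent\textbf{Step 3.} Suppose that $|x-y|<2\lambda(r_x+r_y)$, and put $r:=r_x$. If $t_2$ is small, Lemma \ref{lem:h}(i) gives $r/2\le r_z\le2r$ for $z=y$ and for all $z\in\Om\cap B_{30\lambda r}(x)$. In particular $|x-y|\le6\lambda r$.

Let $\nu$ be the unit vector pointing from a nearest boundary point to $x$, and put $z_0:=x+20\lambda r\nu$. Then $d(z_0)\ge10\lambda r$. This is clear if $d(x)\ge30\lambda r$, and otherwise it follows from \eqref{eq:dist} when $t_2$ is small. For $z\in B_r(z_0)$, we thus have $d(z)\ge r_z$, and both $|z-x|$ and $|z-y|$ lie in $[13\lambda r,27\lambda r]$. So Step 2 applies to the pairs $(x,z)$ and $(z,y)$ at time $t/2$, and
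\[
p(t,x,y)\ge\int_{B_r(z_0)}p(t/2,x,z)p(t/2,z,y)\,dz\ge c\Psi(t,x)\Psi(t,y)r^{-N}.
\]
Since $h(t,x,y)\le r^{-N}$, the proof is complete.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{th:heat}]
For $t\le t_2$ the result is given by Propositions \ref{prop:up} and \ref{prop:low}. In particular, $p(t_2,x,y)\asymp\phi(x)\phi(y)$, where $\phi(x):=d(x)^{s(x)}$.

Let $\phi_1\ge0$ be a first eigenfunction. From $\phi_1=e^{\lambda_1t_2}P_{t_2}\phi_1$ we see that a positive multiple of $\phi_1$ is comparable to $\phi$. Hence $P_\tau\phi\asymp e^{-\lambda_1\tau}\phi$ for all $\tau\ge0$, and
\[
p(t_2+\tau,x,y)\asymp e^{-\lambda_1\tau}\phi(x)\phi(y).
\]
Moreover $\lambda_1\asymp1$, by Lemma \ref{lem:ultra} and by testing with a fixed function in $C_c^\infty(\Om)$. For $t$ between $t_2$ and $T$, both expressions in the theorem are comparable to $\phi(x)\phi(y)$. This finishes the proof.
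\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:green}]
Put $R=|x-y|$ and $t_R=R^{2s(x)}\le D^2$. Let $\Pi(t):=(1\wedge\phi(x)t^{-1/2})(1\wedge\phi(y)t^{-1/2})$. The function $\Pi$ is nonincreasing, while $t\Pi(t)$ is nondecreasing. Theorem \ref{th:heat} with $T=D^2$ gives
\[
\int_0^{t_R}p\,dt\asymp R^{-N-2s(x)}\int_0^{t_R}t\Pi(t)\,dt\asymp R^{2s(x)-N}\Pi(t_R).
\]
Since $N>2s_1$, it also gives
\[
\int_{t_R}^\infty p\,dt\le C\Pi(t_R)\Big(1+\int_{t_R}^\infty t^{-\frac N{2s(x)}}dt\Big)\le CR^{2s(x)-N}\Pi(t_R).
\]
It remains to note that $R^{s(x)}\asymp R^{s(y)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reg}]
We may assume that $\|f\|_{L^\infty}=1$. Then $|u|\le\cT_\Om\le C$, and Corollary \ref{cor:loc} gives $|v|\le C$. Let $Q(z)$, for $z\in\partial\Om$, be the coefficient in Proposition \ref{prop:bdr} with $R=R_0$.

Let $x\in\Om$ with $d(x)\le R_0/2$, and let $z$ be a nearest boundary point. By \eqref{eq:H}, $d(x)^{s(x)-s(z)}=1+O(\om(d(x)))$. So \eqref{eq:pw} gives
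\begin{equation}\label{eq:a}
|v(x)-Q(z)|\le C\vartheta(d(x)).
\end{equation}
Next, let $z,z'\in\partial\Om$ with $\rho:=|z-z'|\le R_0/2$. On $B_\rho(z)$ we have
\[
|d^{s(z)}-d^{s(z')}|\le C|s(z)-s(z')|\rho^{s(z)}\log(e/\rho)\le C\om(\rho)\rho^{s(z)}.
\]
Comparing \eqref{eq:exp} on $B_\rho(z)\subset B_{2\rho}(z')$, we obtain
\begin{equation}\label{eq:b}
|Q(z)-Q(z')|\le C\om_*(|z-z'|).
\end{equation}
Finally, Proposition \ref{prop:int}, the first bound in \eqref{eq:pw} and \eqref{eq:H} give
\begin{equation}\label{eq:c}
|v(x)-v(x')|\le C\om_*\big(|x-x'|/d(x)\big)\qquad\text{if }|x-x'|\le d(x)/2.
\end{equation}
For small $|x-x'|$, we use \eqref{eq:c} when $d(x)\ge|x-x'|^{1/2}$, and \eqref{eq:a} and \eqref{eq:b} otherwise. This proves (i).

Statement (ii) follows from $u=\int G(\cdot,y)f(y)\,dy$ and the bound $G(x,y)\ge c\,\phi(x)\phi(y)$, which is contained in Theorem \ref{th:heat}.
\end{proof}

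\begin{proof}[Proof of Theorem \ref{th:sharp}]
Fix $0<\kappa\le\min(\om_s(1),\s,1-\s)$. Put
\[
\nu_0(t):=\min\{\om_s(t),\kappa(\tfrac14-t)_+\},\qquad s^\pm(x,y):=\s\pm\nu_0\big(\dist(x,\Om)+\dist(y,\Om)\big).
\]
By the concavity of $\om_s$, we have $|s^\pm(x,y)-s^\pm(x',y')|\le\om_s(|x-x'|+|y-y'|)$.

Let $\cE^\pm$ be the corresponding forms. Let $\cE_\s$ be the form with kernel $|x-y|^{-N-2\s}$, and $G_\s$ its Green operator in $\Om$. If $x\in\Om$ and $s^\pm(x,y)\ne\s$, then $y\notin\Om$ and $|x-y|<1$. Hence, for functions vanishing outside $\Om$,
\[
\cE^\pm(u,u)=\cE_\s(u,u)\pm\int_\Om V^\pm u^2,\qquad V^\pm(x):=\int_{\Om^c}\frac{\big||x-y|^{2\s-2s^\pm(x,y)}-1\big|}{|x-y|^{N+2\s}}\,dy.
\]
Clearly $V^\pm\le Cd^{-2\s-\kappa/2}$, so that $\int V^\pm d^{2\s}<\infty$. Restricting the integral to the points with $\dist(y,\Om)\ge d(x)$ and $|x-y|\le4d(x)$, we get for small $d$
\[
V^\pm\ge c\,j(d)\,d^{-2\s},\qquad\text{where }j(t):=\min\{1,\om_s(t)\log(1/t)\}.
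\]
We have $\int_0j(t)\,dt/t=\infty$. If $j<1$ near $0$, this is the hypothesis. Otherwise $j(t_n)=1$ for some sequence $t_n\to0$, and then $j\ge1/2$ on $[t_n,\sqrt{t_n}]$.

Let $u=u^\pm\ge0$ and $V=V^\pm$. Suppose, for a contradiction, that $u^+\ge cd^\s$, respectively that $u^-\le Cd^\s$. In either case $\cE_\s(u,u)$ and $\int Vu^2$ are finite. For $\xi\in C_c^\infty(\Om)$, the function $G_\s\xi$ is bounded by $C_\xi d^\s$. It therefore has finite $\cE^\pm$-energy, and testing with it gives
\[
u=G_\s1\mp G_\s(Vu).
\]
Recall that $G_\s1\asymp d^\s$. For the sign $+$, we get $G_\s(Vu)\le Cd^\s$, while $u\ge cd^\s$ by assumption. For the sign $-$, we get $u\ge G_\s1\ge cd^\s$ and $G_\s(Vu)\le u\le Cd^\s$. In both cases $G_\s(Vd^\s)\le Cd^\s$.

Divide by $d(x)^\s$ and let $x\to z\in\partial\Om$. By Corollary \ref{cor:green} for the constant order $\s$ and Fatou's lemma,
\[
\int_\Om V(y)\,d(y)^{2\s}|y-z|^{-N}dy<\infty.
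\]
The integral of $|y-z|^{-N}$ over the sphere $\{d=t\}$ is at least $c/t$ for small $t$. Hence $\int_0j(t)\,dt/t<\infty$, which is a contradiction.

Finally, the lower and upper bounds of Corollary \ref{cor:green} would give $u^+\ge cG_\s1$ and $u^-\le CG_\s1$ respectively. So these bounds fail too.
\end{proof}

\section{Appendix: a Liouville theorem and a comparison principle}

The first result is quoted from \cite[Lemma 8.3]{Fall}. For locally bounded functions it is due to Ros-Oton and Serra \cite{RS2}.

\begin{lemma}\label{lem:Liou}
Let $\s\in(0,1)$ and let $\cH$ be $\R^N$ or $\R^N_+$. Let $v\in H^\s_{loc}(\R^N)$ vanish outside $\cH$ and satisfy $(-\Delta)^\s v=0$ weakly in $\cH$. Assume that $\|v\|_R\le CR^\kappa$ for all $R\ge1$, for some $\kappa<2\s$. Then $v$ is affine if $\cH=\R^N$, and $v$ is a multiple of $(x_N)_+^\s$ if $\cH=\R^N_+$.
\end{lemma}

\begin{lemma}\label{lem:comp}
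Let $v(\tau)=P_{\tau-t_0}f$, where $0\le f\in L^2(\Om)$ and $\|f\|_{L^1}\le1$. Let $U,S\subset\Om$ be open sets at positive distance, and put $J:=\sup_{U\times S}K$, with $J=0$ if $S=\emptyset$. Let $b\ge0$ be the sum of a $C^1$ function of $\tau$ alone and an element of $C([t_0,t];L^2)\cap C^1((t_0,t];H(\Om_1))$. Assume that
\[
\int\partial_\tau b\,\psi+\cE(b,\psi)\ge J\int\psi\qquad\text{for all }0\le\psi\in H(U).
\]
If $v\le b$ on $(t_0,t]\times(\Om\setminus(U\cup S))$ and $f\le b(t_0)$ in $U$, then $v\le b$ in $(t_0,t]\times U$.
\end{lemma}

\begin{proof}
Put $W:=v-b$. Then $W_+\le v$, and $W_+\in H(U\cup S)$. Using a Lipschitz cut-off, we see that $\psi:=W_+1_U\in H(U)$. Write $W=\psi+W_+1_S-W_-$. Since these three functions have disjoint supports,
\[
\cE(W,\psi)\ge\cE(W_+1_S,\psi)=-\int_U\int_S\psi(x)W_+(y)K(x,y)\,dy\,dx\ge-J\int\psi.
\]
In the last step we used $\|v(\tau)\|_{L^1}\le1$. Therefore
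\[
\frac12\frac d{d\tau}\int_UW_+^2=\int\partial_\tau W\,\psi\le-\cE(W,\psi)-J\int\psi\le0.
\]
Since $W_+(t_0)=0$ in $U$, the result follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCK} M. T. Barlow, R. F. Bass, Z.-Q. Chen, M. Kassmann, \emph{Non-local Dirichlet forms and symmetric jump processes}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{Bass} R. F. Bass, \emph{Uniqueness in law for pure jump Markov processes}, Probab. Theory Related Fields 79 (1988).

\bibitem{BK} R. F. Bass, M. Kassmann, \emph{H\"older continuity of harmonic functions with respect to operators of variable order}, Comm. Partial Differential Equations 30 (2005).

\bibitem{BGR} K. Bogdan, T. Grzywny, M. Ryznar, \emph{Heat kernel estimates for the fractional Laplacian with Dirichlet conditions}, Ann. Probab. 38 (2010).

\bibitem{CK} J. Chaker, M. Kim, \emph{Local regularity for nonlocal equations with variable exponents}, arXiv:2107.06043.

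\bibitem{CCW} X. Chen, Z.-Q. Chen, J. Wang, \emph{Heat kernel for non-local operators with variable order}, arXiv:1811.09972.

\bibitem{CKS} Z.-Q. Chen, P. Kim, R. Song, \emph{Heat kernel estimates for the Dirichlet fractional Laplacian}, J. Eur. Math. Soc. 12 (2010).

\bibitem{CS} Z.-Q. Chen, R. Song, \emph{Estimates on Green functions and Poisson kernels for symmetric stable processes}, Math. Ann. 312 (1998).

\bibitem{Dav} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{Fall} M. M. Fall, \emph{Regularity estimates for nonlocal Schr\"odinger equations}, Discrete Contin. Dyn. Syst. 39 (2019). Numbering as in the arXiv version.

\bibitem{GHH} A. Grigor'yan, E. Hu, J. Hu, \emph{Parabolic mean value inequality and on-diagonal upper bound of the heat kernel on doubling spaces}, Math. Ann. 389 (2024).

\bibitem{GHL} A. Grigor'yan, J. Hu, K.-S. Lau, \emph{Comparison inequalities for heat semigroups and heat kernels on metric measure spaces}, J. Funct. Anal. 259 (2010).

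\bibitem{Grubb} G. Grubb, \emph{Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators}, Adv. Math. 268 (2015).

\bibitem{Grube} F. Grube, \emph{Boundary regularity and Hopf lemma for nondegenerate stable operators}, arXiv:2410.00829.

\bibitem{GR} F. Grube, X. Ros-Oton, \emph{Boundary regularity for general elliptic operators of order $2s$}, arXiv:2605.18711.

\bibitem{GKK} T. Grzywny, K.-Y. Kim, P. Kim, \emph{Estimates of Dirichlet heat kernel for symmetric Markov processes}, arXiv:1512.02717.

\bibitem{KKLL} M. Kim, P. Kim, J. Lee, K.-A. Lee, \emph{Boundary regularity for nonlocal operators with kernels of variable orders}, J. Funct. Anal. 277 (2019).

\bibitem{KW} M. Kim, M. Weidner, \emph{Optimal boundary regularity and Green function estimates for nonlocal equations in divergence form}, arXiv:2408.12987.

\bibitem{Kul} T. Kulczycki, \emph{Properties of Green function of symmetric stable processes}, Probab. Math. Statist. 17 (1997).

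\bibitem{Ok} J. Ok, \emph{Local H\"older regularity for nonlocal equations with variable powers}, arXiv:2107.06611.

\bibitem{RS1} X. Ros-Oton, J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014).

\bibitem{RS2} X. Ros-Oton, J. Serra, \emph{Regularity theory for general stable operators}, J. Differential Equations 260 (2016).

\bibitem{Serra} J. Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015).

\end{thebibliography}

\end{document}
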